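# Two short proofs of the Geil–Thomsen theorems on weighted Reed–Muller codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geil and Thomsen bounded the number of zeros of multiplicity at least $r$ of a polynomial on a grid in terms of its lexicographic leading monomial. We prove their theorem by exhibiting one monomial in the Taylor expansion at each grid point. The proof uses no calculus of Hasse derivatives, and it shows that their recursive bound is the exact answer to a simple counting problem. We also reprove their results on optimal weights and grid shape, replacing six separate comparisons by one inequality.

## 1. Results and earlier proofs

The paper [1] has two main contributions: the multiplicity theorem behind its list decoder, and the analysis of optimal weights. We prove both. The only outside fact we use is that a nonzero univariate polynomial of degree $e$ has at most $e$ roots, counted with multiplicity. Numbered references to [1] follow the arXiv version.

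### The multiplicity theorem

Let $K$ be a field and $S=S_1\times\dots\times S_m$ a product of finite nonempty subsets of $K$. Put $s_j=|S_j|$ and $n=|S|$. For nonzero $F\in K[X_1,\dots,X_m]$, the multiplicity $\operatorname{mult}(F,a)$ is the least total degree of a monomial occurring in $F(X+a)$. This agrees with [1], since the coefficients of $F(X+a)$ are by definition the Hasse derivatives of $F$ at $a$.

Fix nonnegative integers $i_1,\dots,i_m$. For $r\ge1$, following [1, Definition 37], put $D_1(r)=\min\{\lfloor i_1/r\rfloor,s_1\}$ and

$$
D_j(r)=\max\Big\{\Big(s_j-\sum_{k=1}^r u_k\Big)D_{j-1}(r)+\sum_{k=1}^{r-1}u_kD_{j-1}(r-k)+u_r\,s_1\cdots s_{j-1}\Big\}. \tag{1}
$$

The maximum is over nonnegative integers $u_1,\dots,u_r$ with $\sum u_k\le s_j$ and $\sum ku_k\le i_j$.

**Theorem A** ([1, Theorems 35 and 38]; Theorems 5 and 6 in the journal version). *Let $F\ne0$ have leading monomial $X_1^{i_1}\cdots X_m^{i_m}$ in the lexicographic order with $X_1\succ\dots\succ X_m$. Put $B=n\sum_j i_j/s_j$. Then*

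$$\sum_{a\in S}\operatorname{mult}(F,a)\le B,$$

*and for every $r\ge1$,*

$$\#\{a\in S:\operatorname{mult}(F,a)\ge r\}\le D_m(r)\le\min\{B/r,\;n\}.$$

The results on weights are stated as Theorem B in Section 3. In particular, for equal length and distance, optimal weighted codes on a grid of side ratio at least 4 have at least the dimension of Reed–Muller codes on a square grid.

### Earlier proofs

The idea of using successive leading coefficients goes back to Schwartz [2]. Dvir, Kopparty, Saraf and Sudan [3, Lemma 8] proved the total-degree form of the first inequality by induction on $m$. Tao [4, Lemma 2.2] gives a short inductive exposition of that form. Moshkovitz [5] gave a non-inductive proof of the total-degree bound over a finite field, without multiplicities.

Geil and Thomsen import two results from [3], on the multiplicity of a Hasse derivative and on multiplicity under composition. They deduce a restriction lemma and then run two inductions. They justify $D_m(r)\le B/r$ by remarking that both inductions rest on the same inequality. Bishnoi, Clark, Potukuchi and Schmitt [6, §7] extend the first inequality to rings, again using Hasse derivatives. The sequel [7] quotes Theorem A and derives closed-form estimates from it. I know of no other proof of the full theorem.

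For Theorem B, the only proof I know is in [1, Propositions 7, 12–14 and 16–18]. It compares codes region by region, using concavity arguments and the roots of auxiliary quadratics and a cubic. Sarıgöllü, Şahin and Yayla [8] recently solved the related problem of finding the exact minimum distance for all weights on a fixed grid.

### What is new

The theorems belong to Geil and Thomsen. The simplifications are these.

1. **One monomial proves Theorem A.** The root multiplicities produced by the induction in [1] can be read directly as the exponents of a monomial of $F(X+a)$. This removes the derivative, composition and restriction lemmas, and both inductions on polynomials.
2. **The bound $D_m(r)$ has a direct meaning.** It is the optimum of a counting problem, and (1) computes that optimum. All the inequalities in Theorem A then follow together.
3. **One maximum gives all the code comparisons.** The dimension formula is the maximum of its three pieces, so it suffices to compare each piece with the same piece on the other grid.

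We also show that [1, Proposition 16] needs a divisibility hypothesis that its proof uses but its statement omits.

## 2. Proof of Theorem A

Call a map $v=(v_1,\dots,v_m):S\to\mathbb Z_{\ge0}^m$ an **allocation** if, for every $j$,

* (i) $v_j(a)$ depends only on $a_j,\dots,a_m$;
* (ii) the sum of $v_j$ along each grid line in direction $j$ is at most $i_j$.

Write $|v|=v_1+\dots+v_m$. There are $n/s_j$ grid lines in direction $j$, so every allocation satisfies

$$\sum_{a\in S}|v(a)|\le B. \tag{2}$$

**Lemma 1.** *There is an allocation $v$ such that $X^{v(a)}$ occurs in $F(X+a)$ for every $a\in S$.*

*Proof.* Translation changes a monomial only by adding a linear combination of its proper divisors. So the leading monomial $X_1^{i_1}\cdots X_m^{i_m}$ still occurs in $F(X+a)$.

Start from this monomial. Keeping the other exponents fixed, lower the exponent of $X_m$ to the least value for which the monomial occurs in $F(X+a)$. Then do the same with $X_{m-1},\dots,X_1$ in turn. Call the result $X^{v(a)}$.

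Fix $j$. Regard $F$ as a polynomial in $X_1,\dots,X_{j-1}$. Its leading monomial is then $M=X_1^{i_1}\cdots X_{j-1}^{i_{j-1}}$, and the coefficient $L(X_j,\dots,X_m)$ of $M$ has degree $i_j$ in $X_j$. By the first sentence of the proof, the coefficient of $M$ in $F(X+a)$ is

$$L(X_j+a_j,\dots,X_m+a_m).$$

Lowering the exponents of $X_m,\dots,X_j$ inspects only this polynomial. This proves (i).

Now fix $a_{j+1},\dots,a_m$, and hence $v_{j+1},\dots,v_m$. Let $h(X_j)$ be the coefficient of $X_{j+1}^{v_{j+1}}\cdots X_m^{v_m}$ in

$$L(X_j,\;X_{j+1}+a_{j+1},\dots,X_m+a_m).$$

The polynomial $h$ does not depend on $a_j$ and has degree at most $i_j$. By construction, $v_j(a)$ is the least exponent occurring in $h(X_j+a_j)$. Thus $h\ne0$, and $v_j(a)$ is the multiplicity of $a_j$ as a root of $h$. These multiplicities sum to at most $i_j$, which proves (ii). ∎

For example, if $F(X+a)=X_1^2X_2^3+X_1^2X_2+X_1X_2+X_2^5$, the exponents move $(2,3)\to(2,1)\to(1,1)$.

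**Lemma 2.** *$D_m(r)$ is the maximum, over all allocations $v$, of $\#\{a\in S:|v(a)|\ge r\}$.*

*Proof.* Call this maximum $E_m(r)$, so that $E_m(0)=s_1\cdots s_m$. Clearly $E_1(r)=D_1(r)$.

For $m\ge2$, an allocation consists of values $k_b$ of $v_m$, one for each $b\in S_m$ and with sum at most $i_m$, together with an independently chosen allocation on each slice $a_m=b$. Nothing is gained by taking $k_b>r$. Hence

$$E_m(r)=\max_{(k_b)}\sum_{b\in S_m}E_{m-1}(r-k_b).$$

With $u_k=\#\{b:k_b=k\}$, this is the recursion (1). ∎

*Proof of Theorem A.* The allocation of Lemma 1 satisfies $\operatorname{mult}(F,a)\le|v(a)|$. So (2) bounds the sum of the multiplicities by $B$, and Lemma 2 bounds the number of points of multiplicity at least $r$ by $D_m(r)$. Lemma 2 also gives $D_m(r)\le n$. Applying (2) to a maximizing allocation gives $rD_m(r)\le B$. ∎

Lemma 2 also shows that $D_m(r)$ is nondecreasing in each $i_j$, a fact used implicitly by the list decoder of [1]. We leave that decoder unchanged.

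## 3. Optimal weights and the shape of the grid

### Statement

Let $K=\mathbb F_q$, $m=2$ and $s_1\ge s_2$. As in [1], normalize the first weight to 1. For $u\ge0$ and $w>0$, the weighted Reed–Muller code $\mathrm{RM}(u,w)$ is spanned by the evaluations on $S$ of the monomials

$$X_1^{i_1}X_2^{i_2},\qquad 0\le i_j<s_j,\quad i_1+wi_2\le u.$$

For real $d\in[1,n]$, put $\theta=1-d/n$. Define $C(d)=\mathrm{RM}(u,w)$ and $k(d)$ by the following table.

| Region | Range | $u$ | $w$ | $k(d)$ |
|---|---|---|---|---|
| I | $s_1\le d\le n$ | $s_1-d/s_2$ | $s_1/s_2$ | $k_{\rm I}=\theta^2n/2+\theta(s_1/2+s_2)+1$ |
| II | $s_2\le d\le s_1$ | $s_1-d/s_2$ | $d/s_2$ | $k_{\rm II}=n-d/2-s_2(d-2)/2$ |
| III | $1\le d\le s_2$ | $s_1+s_2-1-d$ | $1$ | $k_{\rm III}=n-d/2-d(d-2)/2$ |

These are the *optimal* codes of [1, Definition 8], indexed by $d$ instead of $u$.

Call $C(d)$ **admissible** if $d$ is an integer and, when $d>s_1$, a multiple of $s_1$. Call it **integral** if, in addition, $w$ is an integer. These terms express the divisibility assumptions of [1]. For integer $u$, every code in regions II and III is integral. In region I, the code is admissible when $s_1\mid us_2$, and integral when also $s_2\mid s_1$.

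**Theorem B.**

*(a) Suppose the line $i_1+wi_2=u$ meets $[0,s_1-1]\times[0,s_2-1]$ in a segment of positive length. The product $(s_1-i_1)(s_2-i_2)$ has the same value $d$ at both ends if and only if $u$ and $w$ are as in the table.*

*(b) The code $C(d)$ has minimum distance at least $d$. If it is admissible, its distance is $d$ and its dimension is at most $k(d)$. If it is integral, its dimension is $k(d)$.*

*(c) Let primes refer to a second grid with $s_1's_2'=n$ and $s_1'>s_1$. Let $C(e)$ be admissible, let $C'(d)$ be integral, and let $d\le e$. If $s_1'\ge2s_2$ or $d\le s_1$, then*

$$\dim C(e)\le\dim C'(d).$$

*The inequality is strict if $\max\{2,s_2'\}<d<n$ and either $s_1'>2s_2$ or $d\le s_1$.*

### Proof

Represent $X_1^{i_1}X_2^{i_2}$ by the point $(x,y)=(s_1-i_1,s_2-i_2)$ of the rectangle $R=[1,s_1]\times[1,s_2]$. We first recover the standard description of the code parameters [1, Propositions 1 and 4].

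If the leading monomial of $F$ is represented by $(x,y)$, then $F$ has at least $xy$ nonzeros on $S$. Indeed, in Lemma 1 at least $y$ choices of $a_2$ give $v_2=0$, and for each of them at least $x$ choices of $a_1$ give $v_1=0$. At these points $F(X+a)$ has a nonzero constant term.

The bound is attained by $\prod_j\prod_{b\in T_j}(X_j-b)$, where $T_j\subseteq S_j$ and $|T_j|=i_j$. This polynomial involves only divisors of $X_1^{i_1}X_2^{i_2}$. Hence the dimension of $\mathrm{RM}(u,w)$ is the number of its points $(x,y)$, and its distance is the least value of $xy$ among them.

**(a)** The hyperbola $xy=d$ meets $R$ in the arc $\alpha\le y\le\beta$, where

$$\alpha=\max\{1,d/s_1\},\qquad\beta=\min\{d,s_2\}.$$

Only the ends of this arc lie on the boundary of $R$. So the segment in (a) has product $d$ at both ends exactly when it is the chord of the arc. The chord lies on the line

$$x=w(\alpha+\beta-y),\qquad w=\frac d{\alpha\beta},$$

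which corresponds to $u=s_1+w(s_2-\alpha-\beta)$. In the three regions, $(\alpha,\beta)$ equals $(d/s_1,s_2)$, $(1,s_2)$ and $(1,d)$. Substitution gives the table.

**(b)** The points of $C(d)$ are the lattice points of $R$ with $x\ge w(\alpha+\beta-y)$. Consider them row by row.

* If $y<\alpha$, then $w\beta=d/\alpha=s_1$, so the row is empty.
* If $y>\beta$, then $\beta=d$ and $w\alpha=1$. The row is full, and $xy\ge y>d$.
* If $\alpha\le y\le\beta$, then
$$xy\ge wy(\alpha+\beta-y)=d+w(y-\alpha)(\beta-y)\ge d.$$

So the distance is at least $d$. If the code is admissible, then $\alpha$ and $\beta$ are integers, and the lattice point $(d/\alpha,\alpha)$ attains $d$. Counting by rows gives

$$
\dim C(d)\le s_1(s_2-\beta)+\sum_{y=\alpha}^{\beta}\big(s_1+1-w(\alpha+\beta-y)\big),
$$

with equality if $w$ is an integer. The right side equals

$$s_1(s_2-\beta)+(\beta-\alpha+1)\Big(s_1+1-\frac{w(\alpha+\beta)}2\Big),$$

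and substituting $(\alpha,\beta)$ shows that this is $k(d)$.

**(c)** The three formulas for $k$ decrease on their ranges and agree at the junctions. Thus $\dim C(e)\le k(e)\le k(d)$, and it suffices to prove $k(d)\le k'(d)$. Both sides equal $n$ when $d=1$, so assume $d\ge2$. Expanding gives

$$
k_{\rm I}-k_{\rm II}=(d-s_1)\,\frac{d-2+(s_2-1)(n-2)}{2n},\qquad
k_{\rm II}-k_{\rm III}=(d-s_2)\,\frac{d-2}{2}. \tag{3}
$$

Both fractions are nonnegative. Therefore, on every grid,

$$k(d)=\max\{k_{\rm I},k_{\rm II},k_{\rm III}\}.$$

Passing to the second grid, where $s_2'<s_2$, changes the three formulas by

$$
k_{\rm I}'-k_{\rm I}=\theta(s_2-s_2')\frac{s_1'-2s_2}{2s_2},\qquad
k_{\rm II}'-k_{\rm II}=(s_2-s_2')\frac{d-2}{2},\qquad
k_{\rm III}'-k_{\rm III}=0.
$$

Let $J$ be a region of the first grid containing $d$, choosing $J\ne\mathrm I$ if $d\le s_1$. Then

$$k(d)=k_J\le k_J'\le k'(d).$$

Under the strictness hypotheses, the first inequality is strict for $J=\mathrm I$ or $\mathrm{II}$. For $J=\mathrm{III}$ the second is strict, because $k_{\rm III}'<k_{\rm II}'$ by (3). ∎

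### Correspondence with the propositions of [1]

**Proposition 7** is part (a).

**Propositions 12–14** take the first grid to be an $s\times s$ square. Every ordinary Reed–Muller code on it is an integral $C(e)$. Part (b) gives the dimension formulas. In part (c), the condition $s_1'\ge2s$ is exactly $s_1'\ge4s_2'$, and for $d\le s$ no condition on the ratio is needed. For integer $d\le s_2'$, both $C(d)$ and $C'(d)$ have dimension $k_{\rm III}$, which is Proposition 14.

The identities above also correct two boundary claims in Proposition 13. At $d=s_2'$ its first comparison is an equality. At ratio exactly 4 its second comparison is an equality only at $d=2s$, and the elongated code is strictly better for $s<d<2s$.

**Propositions 17 and 18** are the case $d\le e\le s_1$. Both codes lie in regions II or III and are integral.

**Proposition 16** assumes $s_1'>s_1\ge2s_2$ and that both codes are admissible. It follows from (c) provided that $s_2'\mid s_1'$ when the second code lies in region I. The proof in [1] uses the dimension formula $k_{\rm I}'$, which requires this divisibility.

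Without that hypothesis the proposition is false. Take $d=400$.

* On a $40\times20$ grid, $C(400)=\mathrm{RM}(20,2)$ has dimension $1+3+\dots+21=121$.
* On a $50\times16$ grid, $C'(400)=\mathrm{RM}(25,25/8)$ has dimension $1+4+7+10+13+16+19+22+26=118$.

Both codes have length 800 and distance 400, and all the printed hypotheses hold.
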